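\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\mon}{\vec{H}}
\newcommand{\Mon}{\vec{\mathbf{H}}}
\newcommand{\App}{\widetilde{\mathbf{H}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\title[Uniform asymptotics of monotone Hurwitz numbers]{Uniform asymptotics of monotone Hurwitz numbers in higher genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hurwitz numbers, large genus asymptotics, intersection numbers}
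\subjclass{Primary 05A15, 05A16; Secondary 14H10, 14N10}

\begin{document}

\begin{abstract}
Monotone Hurwitz numbers count transitive factorizations of permutations into transpositions whose larger elements weakly increase. Goulden, Guay-Paquet and Novak proved that their generating function in genus $g\ge2$ is a rational function of certain implicitly defined series, and expressed one of its coefficients as a Bernoulli number. After a triangular change of these series, we determine every other coefficient up to a relative error $O(1/g)$, together with its sign and whether it vanishes. We also give an explicit generating function, exact in genus one, whose coefficients are the genus $g$ monotone Hurwitz numbers up to a relative error $O(1/g)$, uniformly over all ramification profiles of all degrees. In both results the order of the error is best possible. The underlying estimate interpolates between the known uniform asymptotics of the Witten--Kontsevich and Br\'ezin--Gross--Witten numbers.
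\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

%----------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------

\subsection{Monotone Hurwitz numbers}

Let $\alpha\vdash d$ be a partition with $\ell(\alpha)$ parts, let $g\ge0$, and put $k=2g-2+\ell(\alpha)+d$. The \emph{monotone Hurwitz number} $\mon_g(\alpha)$ counts the tuples $(\rho,\tau_1,\dots,\tau_k)$ of permutations of $\{1,\dots,d\}$ such that
\begin{enumerate}
\item $\rho$ has cycle type $\alpha$, and $\tau_i=(a_i\,b_i)$ is a transposition with $a_i<b_i$;
\item $\rho\tau_1\cdots\tau_k$ is the identity, and these permutations generate a transitive group;
\item $b_1\le\dots\le b_k$.
\end{enumerate}
Without the last condition, the tuples encode genus $g$ branched covers of the sphere. With it, they govern the expansion of the Harish-Chandra--Itzykson--Zuber integral~\cite{GGNhciz}. We write
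\[
\Mon_g=\sum_{d\ge1}\sum_{\alpha\vdash d}\mon_g(\alpha)\frac{p_\alpha}{d!},\qquad p_\alpha=\prod_ip_{\alpha_i},
\]
and use the same product notation for other indexed families.

\subsection{Previous results}

Define power series in $\pp=(p_1,p_2,\dots)$ by
\[
q_j=\frac{p_j}{(1-\gamma)^{2j}},\qquad \gamma=\sum_{j\ge1}\binom{2j}{j}q_j,\qquad
\eta_k=\sum_{j\ge1}(2j+1)j^k\binom{2j}{j}q_j,\qquad \eta=\eta_0 .
\]
The main theorem of Goulden, Guay-Paquet and Novak is the following.

\begin{theorem}[{\cite[Theorem 1.4]{GGN}}]\label{thm:GGN}
We have $\Mon_1=\frac1{24}\log\frac1{1-\eta}-\frac18\log\frac1{1-\gamma}$. For $g\ge2$ there are rational constants $c_{g,\alpha}$ such that
\[
\Mon_g=-c_{g,\emptyset}+\sum_{d=0}^{3g-3}\sum_{\alpha\vdash d}\frac{c_{g,\alpha}\,\eta_\alpha}{(1-\eta)^{\ell(\alpha)+2g-2}},
\qquad c_{g,\emptyset}=\frac{-B_{2g}}{2g(2g-2)},
\]
where $B_{2g}$ is a Bernoulli number.
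\end{theorem}

The other constants can be computed recursively, but the theorem says nothing about their values. Later work showed that monotone Hurwitz numbers satisfy topological recursion~\cite{DDM} and an ELSV-type formula~\cite{ALS,DK}. Their large genus asymptotics have been found for a fixed partition~\cite{Yang,ALR}, and by Barazer and Louf~\cite{BL} for a partition with one part of growing size.

For one part there is also an exact formula, due to Matsumoto and Novak~\cite{MN}:
\begin{equation}\label{eq:MN}
m_g(d):=\frac{\mon_g((d))}{(d-1)!}=\frac1d\binom{2d-2}{d-1}h_g\bigl(1^2,2^2,\dots,(d-1)^2\bigr),
\end{equation}
where $h_g$ is a complete symmetric function. For $g\ge1$ we define numbers $a_{g,j}$ by
\begin{equation}\label{eq:defa}
\sum_{d\ge1}m_g(d)x^d=8x^2\sum_{j=0}^{3g-3}\frac{(-1)^{3g-3-j}\,a_{g,j}}{(1-4x)^{j+5/2}}.
\end{equation}
The existence of this expansion is part of Proposition~\ref{prop:P}. For example $a_{1,0}=\frac18$.

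\subsection{Main results}

We show that these one-part numbers determine all of $\Mon_g$, up to a uniformly small relative error. Put
\[
\mu_k=1-\sum_{j\ge1}\binom{2j}{j}q_j\prod_{i=1}^k\frac{2j+2i-1}{2i-1}\quad(k\ge0),
\qquad \zeta_k=\frac{\mu_1-\mu_{k+1}}{2k+3}\quad(k\ge1).
\]
Then $\mu_0=1-\gamma$ and $\mu_1=1-\eta$. The series $\zeta_k$ is a rational linear combination of $\eta_1,\dots,\eta_k$ in which $\eta_k$ has a nonzero coefficient. So the rational form in Theorem~\ref{thm:GGN} keeps its shape when it is written in terms of the $\zeta_k$. For $\ell,d\ge1$ define
\begin{equation}\label{eq:beta}
\beta_{g,\ell,d}=[u^{2d+3\ell}]\Bigl(u^2(1+u^2)\frac{\mathrm d}{\mathrm du}\Bigr)^{\ell-1}\Bigl(u(1+u^2)\sum_ja_{g,j}u^{2j}\Bigr).
\end{equation}

\begin{theorem}\label{thm:main}
For $g\ge2$, write
\begin{multline*}
\Mon_g=\frac{B_{2g}}{2g(2g-2)}\Bigl(1-\frac1{(1-\eta)^{2g-2}}\Bigr)\\
+\sum_{d=1}^{3g-3}\sum_{\alpha\vdash d}\frac{(-1)^{3g-3-d}\,b_{g,\alpha}}{\abs{\Aut\alpha}}\,\frac{\zeta_\alpha}{(1-\eta)^{\ell(\alpha)+2g-2}} .
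\end{multline*}
Let $\alpha\vdash d$ have $\ell$ parts, where $1\le d\le3g-3$.
\begin{enumerate}[(i)]
\item We have $b_{g,\alpha}>0$ if $d+\ell\ge g-1$, and $b_{g,\alpha}=0$ otherwise.
\item There is an absolute constant $K$ such that
\[
\abs{b_{g,\alpha}-\beta_{g,\ell,d}}\le\frac{K\ell}{g^2}\,b_{g,\alpha}.
\]
\end{enumerate}
\end{theorem}

Since $\ell\le3g-3$, the relative error is $O(1/g)$ for every coefficient. In particular, a coefficient depends asymptotically only on the size and length of its partition.

The terms of the rational form have both signs, so Theorem~\ref{thm:main} does not by itself estimate $\mon_g(\alpha)$. Our second result does. Let $s=\mu_0\mu_1^{-1/3}\sigma+O(\sigma^3)$ be the odd power series in $\sigma$ that satisfies the first equation below, and define the series $\Lambda_j$ in $\pp$ by the second:
\begin{equation}\label{eq:defs}
\sum_{k\ge1}\frac{\mu_k}{2k+1}\Bigl(\frac s{\mu_0}\Bigr)^{2k+1}=\sum_{k\ge1}\frac{\sigma^{2k+1}}{2k+1},
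\qquad \log\frac s\sigma=\sum_{j\ge0}\Lambda_j\sigma^{2j}.
\end{equation}
The $\Lambda_j$ do not depend on the genus.

\begin{theorem}\label{thm:numbers}
For $g\ge1$, let
\[
\App_g=\sum_{j=0}^{3g-3}(-1)^{3g-3-j}a_{g,j}\Lambda_j .
\]
There is an absolute constant $K$ such that, for all $g\ge1$, all $d\ge1$ and all $\alpha\vdash d$,
\[
\abs{\mon_g(\alpha)-d!\,[p_\alpha]\App_g}\le K\,\frac{\min(\ell(\alpha),g)}{g^2}\,\mon_g(\alpha).
\]
The left-hand side is zero if $g=1$ or $\ell(\alpha)=1$.
\end{theorem}

No relation among $g$, $d$ and $\ell(\alpha)$ is assumed. The series $\App_1=\frac18\log(\mu_0\mu_1^{-1/3})$ is exactly the genus one formula of Theorem~\ref{thm:GGN}, so $\App_g$ extends that formula to every genus. In Section~\ref{sec:sharp} we show that the uniform error $O(1/g)$ cannot be improved in either theorem. We do not compute $K$, and we leave the approximations as explicit coefficients without evaluating them further.

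\subsection{Comparison with intersection numbers}

Kazarian and Norbury~\cite{KN} studied the class $\mathbb K=\exp(\sum s_i\kappa_i)$ on $\overline{\mathcal M}_{g,n}$, where $\exp(-\sum s_it^i)=\sum_k(-1)^k(2k+1)!!\,t^k$. Up to signs, this is the class in the ELSV-type formula. The case $\kappa=0$ of our recursion~\eqref{eq:rec} is their Virasoro constraint, and its solution is
\begin{equation}\label{eq:KN}
\prod_{i=1}^n(2d_i+1)!!\int_{\overline{\mathcal M}_{g,n}}\mathbb K\,\psi_1^{d_1}\cdots\psi_n^{d_n}.
\end{equation}
The constant $b_{g,\alpha}$ is the case $d_i=\alpha_i+1$. Thus the vanishing in Theorem~\ref{thm:main}(i) is their theorem in another guise, and the signs follow easily from their recursion. The estimates are the new part of this paper.

Theorem~\ref{thm:core} estimates \eqref{eq:KN} whenever all $d_i\ge1$. The two ends of its range were known. When $\sum d_i=3g-3+n$, the integrals are the Witten--Kontsevich numbers, treated by Aggarwal~\cite{Agg} for $n=o(\sqrt g)$ and by Guo, Yang and Zagier~\cite{GYZ} for all $n$. When $\sum d_i=g-1$, they are the Br\'ezin--Gross--Witten numbers, treated by Guo, Norbury, Yang and Zagier~\cite{GNYZ}. We know of no earlier uniform estimate between these ends.

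Our method builds on these three papers. Reading a positive recursion as a random walk is Aggarwal's idea, and the uniform treatment of the number of points follows~\cite{GNYZ,GYZ}. The resurgent picture of~\cite{EGGGL} guided our choice of approximation, and the $\mu_k$ are analogues of the variables of Itzykson and Zuber~\cite{IZ}. The additional difficulty here is that $\sum d_i$ changes randomly along the walk, so that no product formula normalizes the numbers. We normalize by the coefficients of the iterates of a derivation, and obtain every estimate from coefficientwise inequalities between these iterates.

\subsection{Organization}

In Section~\ref{sec:rec} we derive two recursions with nonnegative coefficients, one for each main theorem. Section~\ref{sec:der} contains the inequalities and applies them to the one-part numbers. In Section~\ref{sec:solve} we solve both recursions asymptotically, and in Section~\ref{sec:gf} we deduce the main theorems. Appendix~\ref{sec:values} gives the values in genus two.

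Throughout, $K$ is an absolute constant that may change from line to line. We write $F\preceq F'$ if $F'-F$ has nonnegative coefficients, and $\abs F$ is obtained from $F$ by taking the absolute value of each coefficient.

%----------------------------------------------------------------
\section{Two recursions with nonnegative coefficients}\label{sec:rec}
%----------------------------------------------------------------

\subsection{The join-cut equation}

Let $\Delta_i=\sum_{k\ge1}kx_i^k\,\partial/\partial p_k$. The monotone join-cut equation of~\cite{GGNzero}, in the form of~\cite[Theorem 3.1]{GGN}, states that for $g\ge0$
\begin{equation}\label{eq:joincut}
\Delta_1\Mon_g=\sum_{k\ge1}p_k[x_2^k]\frac{x_2\Delta_1\Mon_g-x_1\Delta_2\Mon_g}{x_1-x_2}
+\Delta_1^2\Mon_{g-1}+\sum_{h=0}^g\Delta_1\Mon_h\,\Delta_1\Mon_{g-h},
\end{equation}
where $\Delta_1^2\Mon_{-1}$ is to be read as $x_1$. Put $W_{g,n}=\Delta_1\cdots\Delta_n\Mon_g|_{\pp=0}$, and
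\[
u=(1-4x)^{-1/2},\qquad v=u^2,\qquad r=v-1=4xv,\qquad \theta=x\frac{\partial}{\partial x}=vr\frac{\partial}{\partial v}.
\]
A subscript on one of these symbols refers to the corresponding variable $x_j$. We write $x=x_1$ and $S=\{2,\dots,n\}$. The next result is a form of the topological recursion of~\cite{DDM}.

\begin{proposition}\label{prop:P}
For $2g-2+n>0$ we have $W_{g,n}=P_{g,n}(v_1,\dots,v_n)\prod_i\frac12u_ir_i$, where $P_{g,n}$ is a symmetric polynomial of degree at most $3g-3+n$. We have $P_{0,3}=1$, $P_{1,1}=r/8$, and for $2g-2+n\ge2$
\begin{align*}
P_{g,n}(v,v_S)={}&\sum_{j\in S}\Bigl(1+2v_j\frac{\partial}{\partial v_j}\Bigr)
\frac{vrP_{g,n-1}(v,v_{S\setminus j})-v_jr_jP_{g,n-1}(v_S)}{v-v_j}\\
&+\frac{vr}2\Bigl(P_{g-1,n+1}(v,v,v_S)+\sum P_{h,\abs I+1}(v,v_I)P_{h',\abs{I'}+1}(v,v_{I'})\Bigr).
\end{align*}
The last sum is over $h+h'=g$ and $I\sqcup I'=S$, with no factor of type $(0,1)$ or $(0,2)$.
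\end{proposition}

\begin{proof}
Apply $\prod_{j\in S}\Delta_j$ to~\eqref{eq:joincut} and set $\pp=0$. The first sum becomes
\[
\sum_{j\in S}\theta_j\frac{x_jW(x)-xW(x_j)}{x-x_j},\qquad W(x)=W_{g,n-1}(x,x_{S\setminus j}).
\]
The cases $(g,n)=(0,1)$ and $(0,2)$ give
\[
1-2W_{0,1}=\frac1u,\qquad 2W_{0,2}(x,x_j)=\theta_j\frac{x\,(u/u_j-1)}{x-x_j}.
\]
Hence $W_{0,2}(x,x)=r^2/16$, which gives $P_{1,1}$. The value of $P_{0,3}$ is the genus zero formula $\mon_0(\alpha)=\frac{d!}{\abs{\Aut\alpha}}\prod\binom{2\alpha_i}{\alpha_i}$ for three parts~\cite{GGNzero}.

In the remaining cases, moving the terms containing $W_{0,1}$ to the left leaves $W_{g,n}/u$ there. The two terms containing $W_{0,2}(x,x_j)$ combine with the $j$th term above to give
\[
\theta_j\Bigl(\frac{x}{x-x_j}\cdot\frac{uW(x)-u_jW(x_j)}{u_j}\Bigr)=r\,\theta_j\Bigl(u_j\,\frac{uW(x)-u_jW(x_j)}{v-v_j}\Bigr).
\]
Since $\theta_j\circ u_j=\frac12u_jr_j(1+2v_j\partial/\partial v_j)$, the result follows by induction.
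\end{proof}

In particular $P_{g,1}=rR_g(v)$ for a polynomial $R_g$. Since $W_{g,1}=\sum_dm_g(d)x^d$, this proves~\eqref{eq:defa}, with
\[
R_g(v)=\sum_j(-1)^{3g-3-j}a_{g,j}v^j.
\]

\subsection{Two expansions}

A \emph{state} is a genus $g\ge0$ together with a tuple $\dd=(d_1,\dots,d_n)$ of nonnegative integers, where $n\ge1$ and $2g-2+n>0$. For a state we always write
\[
N=d_1+\dots+d_n,\qquad \chi=2g-2+n,\qquad m=3g-3+n-N,
\]
and call $m$ the \emph{defect}. A state is \emph{positive} if it has no zero entry. Fix $\kappa\in\{0,1\}$ and define
\[
C_g(\dd)=\begin{cases}
(-1)^m\,[v_1^{d_1}\cdots v_n^{d_n}]P_{g,n}&\text{if }\kappa=0,\\[2pt]
[(v_1-1)^{d_1}\cdots(v_n-1)^{d_n}]P_{g,n}&\text{if }\kappa=1.
\end{cases}
\]
This vanishes when $m<0$. In particular it vanishes on genus zero states with at most two zeros.

The polynomials $(-1)^{3g-3+n}P_{g,n}(-v_1,\dots,-v_n)$ satisfy Proposition~\ref{prop:P} with $r=v+1$. So in both cases we are expanding a solution of the recursion in powers of $w$, where
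\begin{equation}\label{eq:subst}
v=w+\kappa,\qquad r=w+1-\kappa,\qquad vr=w(1+w).
\end{equation}
Write $k=d_1$. Taking coefficients gives, for $\chi\ge2$,
\begin{equation}\label{eq:rec}
C=\cL C+Q,\qquad Q=\frac12\sum_{a+b\in\{k-2,k-1\}}\sum C_h(a,\dd_I)\,C_{h'}(b,\dd_{I'}).
\end{equation}
The inner sum is as in Proposition~\ref{prop:P}. For a symmetric function $f$ of states,
\begin{align*}
(\cL f)_g(\dd)={}&\sum_{j\in S}\Bigl((2d_j+1)(f^j_{-1}+f^j_0)+\kappa(2d_j+2)(f^j_0+f^j_1)\Bigr)\\
&+\frac12\sum_{a+b\in\{k-2,k-1\}}f_{g-1}(a,b,\dd_S),
\end{align*}
where $f^j_i=f_g(k+d_j+i,\dd_{S\setminus j})$. Terms with a negative entry or negative genus are omitted. We call the terms in the first line \emph{joins} and those in the second line \emph{cuts}.

It follows from~\eqref{eq:rec} that $C\ge0$. No term of $\cL$ increases the defect. The terms that preserve it are the joins $f^j_{-1}$ and the cuts with $a+b=k-2$. Unless we say otherwise, the first entry $k$ is chosen to be a smallest entry. Then $\cL$ leads from states with at most two zeros to states with at most two zeros.

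%----------------------------------------------------------------
\section{A ring of polynomials and the one-part numbers}\label{sec:der}
%----------------------------------------------------------------

In this section $u$ and $r$ are independent variables of weights $1$ and $2$, and $v=u^2$. Define derivations of $\RR[u,r]$ by
\[
\theta=\tfrac12ur\frac{\partial}{\partial u}+vr\frac{\partial}{\partial r},\qquad \delta=2u\theta .
\]
They annihilate $v-r$, and $\theta$ reduces to the earlier operator when $v-r=1$. We have
\begin{equation}\label{eq:delta}
\delta(u^ir^j)=u\,(ir+2jv)\,u^ir^j,
\end{equation}
so $\delta$ preserves $\preceq$. Let $T_a=\delta^{a-1}(ur)$. This is a combination of the monomials $u^{3a-2j}r^j$, $1\le j\le a$, with positive coefficients. For example,
\[
T_1=ur,\qquad T_2=vr(r+2v),\qquad T_3=uvr(2r^2+12vr+4v^2).
\]

\subsection{Computational lemmas}

\begin{lemma}\label{lem:product}
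For $a,b\ge1$ we have $\binom{a+b-1}{a}T_aT_b\preceq6\,T_{a+b}$.
\end{lemma}

\begin{proof}
Since $u^i$ divides $T_i$, equation~\eqref{eq:delta} gives $T_{i+1}\succeq iT_1T_i$. For $1\le i\le b$, apply $\delta^{a+b-i-1}$ and keep one term of the Leibniz formula. This gives
\[
T_{a+b}\succeq i\,n_i\,T_aT_b,\qquad n_i=\binom{a+b-i-1}{a-1}.
\]
We have $n_{j+1}/n_j=1-(a-1)/(a+b-j-1)$. Choose $i=\lceil b/(2a)\rceil$. Then
\[
\frac{n_i}{n_1}\ge1-\frac{b}{2a}\cdot\frac{a-1}{b-b/(2a)}\ge\frac12 .
\]
Finally $n_1=\frac a{a+b-1}\binom{a+b-1}a$ and $ia\ge\max(a,b/2)\ge(a+b)/3$.
\end{proof}

The operator $\cA=\theta+v+r/2$ preserves $\preceq$, but its inverse does not. The next lemma bounds the loss in inverting it.

\begin{lemma}\label{lem:invert}
If $F\in\RR[u,r]$ is homogeneous of weight $3a$ and $\abs{\cA F}\preceq\epsilon\,\cA T_a$, then $\abs F\preceq2a\epsilon\,T_a$.
\end{lemma}

\begin{proof}
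Write $T_a=u^{3a}f_a(r/v)$. By~\eqref{eq:delta},
\[
f_{a+1}(z)=2z(1-z)^{1+3a/2}\frac{\mathrm d}{\mathrm dz}\Bigl((1-z)^{-3a/2}f_a(z)\Bigr).
\]
The function being differentiated tends to $0$ at $-\infty$. By Rolle's theorem and induction, $f_a$ has $a$ distinct zeros in $(-\infty,0]$. Write $f_a=\sum_{j=1}^ac_jz^j$. Newton's inequalities for $f_a/z$ say that $jc_{j+1}/((a-j)c_j)$ is nonincreasing for $1\le j<a$.

Write $F=\sum F_ju^{3a-2j}r^j$, where $0\le j\le j_0=\lfloor3a/2\rfloor$. The coefficient of $u^{3a+3-2j}r^j$ in $2u\cA F$ is $(2j+2)F_j+(3a-2j+3)F_{j-1}$. Define $\lambda_0=1$ and $\lambda_{j+1}=\lambda_j(2j+2)/(3a-2j+1)$ for $0\le j\le j_0$. Put $\hat F_j=(2j+2)\lambda_jF_j$ and $\hat c_j=(2j+2)\lambda_jc_j$, extended by zero. The hypothesis becomes
\[
|\hat F_j+\hat F_{j-1}|\le\epsilon(\hat c_j+\hat c_{j-1})\qquad(0\le j\le j_0+1).
\]
Taking alternating sums from either end gives
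\[
|\hat F_j|\le2\epsilon\min\Bigl(\sum_{i\le j}\hat c_i,\ \sum_{i\ge j}\hat c_i\Bigr).
\]
The ratio
\[
\frac{\hat c_{j+1}}{\hat c_j}=\frac{jc_{j+1}}{(a-j)c_j}\cdot\frac{2j+4}j\cdot\frac{a-j}{3a-2j+1}
\]
is a product of positive nonincreasing factors for $1\le j<a$. So $(\hat c_j)$ is unimodal with $a$ nonzero terms, and the minimum above is at most $a\hat c_j$.
\end{proof}

\subsection{The one-part numbers}

For $g\ge1$, let $U_g\in\RR[u,r]$ be the homogeneous polynomial of weight $3(2g-1)$ that equals $uP_{g,1}(v)$ when $v-r=1$. Thus $U_1=T_1/8$. By homogeneity, setting $r=v+1$ in $U_g$ gives
\begin{equation}\label{eq:Uplus}
(-1)^{3g-2}\,uP_{g,1}(-v)=u(1+u^2)\sum_ja_{g,j}u^{2j}.
\end{equation}

\begin{proposition}\label{prop:onepart}
We have $\abs{U_g}\preceq K4^{-g}T_{2g-1}$ for $g\ge1$, and
\[
\abs{U_g-\tfrac14\delta^2U_{g-1}}\preceq Kg^{-2}4^{-g}\,T_{2g-1}\qquad(g\ge2).
\]
\end{proposition}

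\begin{proof}
Formula~\eqref{eq:MN} gives the recurrence of Chaudhuri and Do~\cite{CD},
\[
d\,m_g(d)=2(2d-3)m_g(d-1)+d(d-1)^2m_{g-1}(d).
\]
Equivalently, $(\theta-2x(2\theta-1))W_{g,1}=\theta(\theta-1)^2W_{g-1,1}$. Substituting $W_{g,1}=2xvU_g$, $4x=r/v$ and $1=v-r$, we obtain
\[
\cA U_g=v(\theta+v)(\theta+r)^2U_{g-1}\qquad(g\ge2).
\]
Both sides are homogeneous of the same weight, so this holds in $\RR[u,r]$.

Put $\phi=4v^2r+\frac14vr^2$. Using $\theta v=\theta r=vr$ and $\frac14\delta^2=v(\theta+\frac r2)\theta$, we find the operator identities
\begin{align*}
v(\theta+v)(\theta+r)^2-\tfrac14\cA\delta^2&=\phi\,\theta+2v^3r+4v^2r^2,\\
\cA\circ\phi&=\phi\,\theta+8v^3r+\tfrac{43}4v^2r^2+\tfrac38vr^3 .
\end{align*}
Hence $F=U_g-\frac14\delta^2U_{g-1}-\phi U_{g-1}$ satisfies
\[
\cA F=-\bigl(6v^3r+\tfrac{27}4v^2r^2+\tfrac38vr^3\bigr)U_{g-1}.
\]

Let $a=2g-1$, and suppose that $\abs{U_{g-1}}\preceq\lambda T_{a-2}$. By Lemma~\ref{lem:product} and $T_{a+1}\preceq2u\cA T_a$,
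\[
\abs{\phi U_{g-1}}\preceq2\lambda T_2T_{a-2}\preceq\frac{K\lambda}{a^2}T_a,\qquad
\abs{2u\cA F}\preceq3\lambda T_3T_{a-2}\preceq\frac{K\lambda}{a^3}\,2u\cA T_a .
\]
Lemma~\ref{lem:invert} now gives $\abs{U_g-\frac14\delta^2U_{g-1}}\preceq K\lambda g^{-2}T_a$, and so $\abs{U_g}\preceq\frac\lambda4(1+Kg^{-2})T_a$. Both claims follow, because $\prod_g(1+Kg^{-2})$ converges.
\end{proof}

%----------------------------------------------------------------
\section{Solving the recursions in large genus}\label{sec:solve}
%----------------------------------------------------------------

We now make the substitution~\eqref{eq:subst}. For a homogeneous $F\in\RR[u,r]$ whose weight has the parity of $n$, put
\[
\langle F\rangle_n=w^{1-n}u^{n-2}F .
\]
In all our uses $u^{n-2}F$ is a polynomial in $v$ and $r$. So $\langle F\rangle_n$ is a Laurent polynomial in $w$, and $F\mapsto\langle F\rangle_n$ preserves $\preceq$. Define
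\[
G_{g,n}=\tfrac12\,4^{-g}\langle T_{2g-2+n}\rangle_n,\qquad
M_g(\dd)=[w^N]G_{g,n},\qquad V_g(\dd)=[w^N]\langle\delta^{n-1}U_g\rangle_n,
\]
the last for $g\ge1$. The function $V$ is our approximation to $C$, and $M$ is the scale on which we measure the error $E=C-V$.

Both $M$ and $V$ vanish when $m<0$. We have $E=0$ when $n=1$, by~\eqref{eq:Uplus} in the case $\kappa=0$, and $V=M$ when $g=1$. Proposition~\ref{prop:onepart} gives
\begin{equation}\label{eq:VM}
\abs{\langle\delta^{n-1}U_g\rangle_n}\preceq KG_{g,n},\qquad\text{and so}\qquad\abs V\le KM .
\end{equation}
The aim of this section is the following result.

\begin{theorem}\label{thm:core}
For $\kappa\in\{0,1\}$ and every positive state of genus $g\ge1$,
\[
M\le C\qquad\text{and}\qquad\abs{C-V}\le K\,\frac{\min(n,g)}{g^2}\,M .
\]
\end{theorem}

\subsection{The linear part of the recursion}

Put $\omega=(1+w)v/w$. Given a Laurent polynomial $G$, write
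\[
X=[w^N](1+w)G,\qquad Y=[w^N]\omega G,\qquad Z=[w^N]vG .
\]

\begin{lemma}\label{lem:linear}
Let $G=\langle F\rangle_{n-1}$. Then
\begin{equation}\label{eq:identity}
[w^N]\langle\delta F\rangle_n=(2N+2n-2)Y-(n-1)X-2Z .
\end{equation}
Suppose that the value of $f$ at a state with entry sum $N'$ is $[w^{N'}]G$ in genus $g$ and length $n-1$, and is $4[w^{N'}]\langle F\rangle_{n+1}$ in genus $g-1$ and length $n+1$. Then, at a state of genus $g\ge1$ and length $n$ with any first entry $k$,
\[
\cL f=[w^N]\langle\delta F\rangle_n+
\begin{cases}0&\text{if }k\ge1,\\ 2Z-p\,[w^{N-1}]G&\text{if }k=0,\end{cases}
\]
where $p$ is the number of zeros in $\dd_S$. For $k\ge1$, the joins with index $j$ sum to $(2d_j+2)Y-X$, and the cuts sum to $2kY-2Z$.
\end{lemma}

\begin{proof}
After the substitution, $\delta=2uw(1+w)\,\mathrm d/\mathrm dw$ and $F=w^{n-2}u^{3-n}G$. Hence
\[
\langle\delta F\rangle_n=2w\omega G'+(2n-4)\omega G+(3-n)(1+w)G .
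\]
Together with $w\omega'=(1+w)+v-\omega$, this gives~\eqref{eq:identity}.

The joins with index $j$ sum to $(2d_j+1)X+(2d_j+2)(Y-X)$, except that $[w^{N-1}]G$ is missing if $k=d_j=0$. There are no cuts if $k=0$. For $k\ge1$, since $\langle F\rangle_{n+1}=vw^{-2}G$, the cuts sum to
\[
\tfrac12[w^N]\bigl((k-1)w^2+kw\bigr)\,4vw^{-2}G=2kY-2Z .
\]
Now add these and compare with~\eqref{eq:identity}.
\end{proof}

From now on $G=G_{g,n-1}$, so that $0\le Z\le X\le Y$. The lemma applies to $f=M$, and shows that $\cL M=M$ when $k\ge1$.

For $g\ge1$ and $n\ge2$, each monomial $u^ir^j$ of $T_{\chi-1}$ has $i\ge\chi-1$, $j\ge1$ and $i+2j=3(\chi-1)$. By~\eqref{eq:delta},
\[
\langle\delta(u^ir^j)\rangle_n=\frac vw\,(ir+2jv)\,\langle u^ir^j\rangle_{n-1}.
\]
Since $vr/w=1+w$, $v\succeq w$, $r\succeq w$ and $r+v\succeq1+w$, we obtain
\begin{equation}\label{eq:ratios}
(\chi-1)(1+w)G\preceq G_{g,n},\qquad 3(\chi-1)wG\preceq G_{g,n},\qquad \omega G\preceq G_{g,n}.
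\end{equation}
Also~\eqref{eq:identity} gives $(2N+n-3)Y\le[w^N]G_{g,n}$. Adding the last inequality of~\eqref{eq:ratios} three times gives
\begin{equation}\label{eq:Y}
(2N+n)Y\le4[w^N]G_{g,n}.
\end{equation}

\begin{lemma}\label{lem:lower}
We have $C\ge M$ on states of genus $g\ge1$ with at most two zeros. In genus one, $C=M$ on positive states, and $C\le2M$ on states with one zero.
\end{lemma}

\begin{proof}
We have $C=M$ when $(g,n)=(1,1)$, and both vanish on genus zero states with at most two zeros. On the other states in question, Lemma~\ref{lem:linear} gives $\cL M\ge M$, because $p\le1$ and $Z\ge[w^{N-1}]G$. Since $C\ge\cL C$, the first claim follows by induction on $\chi$.

The only positive states of genus one with $m\ge0$ are $(1^n)$, and there $Q=0$. So $C=\cL C$ gives $C=M$ by induction.

The states of genus one with one zero and $m\ge0$ are $(0,1^{n-1})$ and $(0,2,1^{n-2})$. The claim holds at $(0)$, and at $(0,2)$, where $C=\frac58$ and $M=\frac38$. In the other cases, take an entry $1$ as the first entry. Then $Q=0$ and $\cL M=M$. The terms of nonnegative defect are genus one states with at most one zero, and genus zero states $(0^3,1^j)$. On the latter, \eqref{eq:rec} gives $C=3^jj!$, while $M=\frac12T_{j+1}(1,1)=\frac123^jj!$. So the claim follows by induction.
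\end{proof}

\subsection{States with zeros}

Let $e(g,n,m)\in[0,\infty]$ be the least $\epsilon$ such that $\abs E\le\epsilon M$ on all positive states of genus $g$, length at most $n$ and defect at most $m$. Let $e_g=\sup_{n,m}e(g,n,m)$. We know that $e(g,1,m)=0$ and $e_1=0$. For $n\ge2$ put
\[
J_{1,n}=G_{1,n},\qquad J_{g,n}=\frac\chi g(1+w)G_{g,n-1}\quad(g\ge2),\qquad J=[w^N]J_{g,n}.
\]
By~\eqref{eq:ratios} we have $X\le J$ and
\begin{equation}\label{eq:J}
J_{g,n}\preceq\frac2g\,G_{g,n}.
\end{equation}

\begin{lemma}\label{lem:zeros}
Consider a state with $g\ge1$, $n\ge2$, $m\ge0$ and exactly $z$ zeros, where $z\in\{1,2\}$. If $\epsilon=e(g,n,m)$ is finite, then
\[
\abs E\le\epsilon M+K(1+\epsilon)(\chi/g)^{z-1}J .
\]
\end{lemma}

\begin{proof}
Keep $\epsilon$ fixed, and work with all states of genus $g$ whose length and defect do not exceed the given ones. The function $D=\max(0,\abs E-\epsilon M)$ vanishes on positive states and on states of length one. At a state with $k=0$ and $n\ge2$, we have $C=\cL C$. Lemma~\ref{lem:linear} and~\eqref{eq:VM} give $\cL M\le M+2X$ and $\abs{\cL V-V}\le KX$. So there is an absolute constant $K_0\ge1$ such that
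\begin{equation}\label{eq:D}
D\le\cL D+cX,\qquad c=K_0(1+\epsilon).
\end{equation}
For $n=2$ this gives $D\le cJ$. Let $n\ge3$. The only terms of $\cL$ that keep the number of zeros are the $f^j_{-1}$ with $d_j=1$. There are at most $n-1$ of them, each with coefficient $3$. We claim that
\begin{equation}\label{eq:Jclaims}
3(n-1)[w^{N-1}]J_{g,n-1}\le\frac n\chi J,\qquad \cL J\le12J .
\end{equation}

The first claim follows from the second inequality in~\eqref{eq:ratios}. That inequality gives the factor $(n-1)/(\chi-1)=n/\chi$ if $g=1$, and the factor $\frac{(n-1)(\chi-1)}{\chi(\chi-2)}\le\frac n\chi$ if $g\ge2$.

For the second claim, note that $\cL J\le(2N+2n-2)[w^N]\omega J_{g,n-1}$. If $g=1$, this is at most $8J$ by~\eqref{eq:Y}. If $g\ge2$, apply~\eqref{eq:Y} with length $n-1$ and exponents $N$ and $N-1$. This gives the factor $4(2N+2n-2)/(2N+n-3)$, which is at most $12$ because $N\ge n-2\ge1$.

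For $z=1$ we claim that $D\le cJ$. In genus one this follows from Lemma~\ref{lem:lower}. For $g\ge2$ it follows from~\eqref{eq:D} and~\eqref{eq:Jclaims} by induction on $n$, since $(1-n/\chi)J=\frac{2g-2}gX\ge X$.

For $z=2$ we claim that $D\le13c(\chi/g)J$. By induction and the case $z=1$,
\[
D\le13c\,\frac{\chi-1}g\cdot\frac n\chi J+12cJ+cJ .
\]
The claim follows because $\chi-(\chi-1)n/\chi=2g-2+n/\chi\ge g$ for all $g\ge1$.
\end{proof}

Put
\[
\Theta_g=1+\max_{h\le g}e_h,\qquad \rho_g=\sum_{h=1}^{g-1}\binom gh^{-1}\Theta_h\Theta_{g-h}.
\]
Note that $\rho_g\ge\Theta_{g-1}/g$. By Lemma~\ref{lem:zeros}, \eqref{eq:VM} and~\eqref{eq:J},
\begin{equation}\label{eq:onezero}
C\le K\Theta_gM\quad\text{on states of genus $g\ge1$ with at most one zero.}
\end{equation}

\subsection{The error in one step}

At a positive state we have $\cL M=M$. Let $\Sigma$ be the sum of the cuts in $\cL M$, and let $M^-$ be the sum of the terms that lower the defect. Write $eM$ for the function whose value at a state is $e(g,n,m)M$, taken to be $0$ if $m<0$.

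\begin{lemma}\label{lem:step}
Let $g\ge2$, $\Theta_{g-1}<\infty$ and $3g\le L\le6g$. Consider a positive state of genus $g$ with $n\ge2$ and $m\ge0$, and assume $e(g,n-1,m)<\infty$. Put $M^*=M$ if $n\le L$, and $M^*=M^-$ if $n>L$. Then
\[
n\Sigma\le M^*\qquad\text{and}\qquad\abs E\le\cL(eM)+K\,\frac{\rho_g}g\,M^* .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}, $\Sigma\le2kY$, and the joins with index $j$ sum to at least $(2d_j+1)Y\ge\Sigma$. Hence $n\Sigma\le M$.

If $n>L$, then $N\le3g-3+n<2n$, so $k=1$. In this case
\[
\Sigma=\tfrac12[w^N]wG_{g-1,n+1}=2[w^N](v/w)G\ge[w^N]G .
\]
The cut lowers the defect, and the joins with index $j$ that lower the defect sum to at least $(2d_j+1)[w^N](v/w)G\ge\Sigma$. Hence $n\Sigma\le M^-$. Since $\chi\le2n$ here, we also get $\chi\Sigma\le2M^-$.

We have $E=\cL E+(\cL V-V)+Q$, and we bound the three terms in reverse order.

\emph{The products.} Each factor in $Q$ has at most one zero, so only $h,h'\ge1$ contribute, and~\eqref{eq:onezero} applies. Let $i=\abs I$ and $i'=\abs{I'}$. By Lemma~\ref{lem:product},
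\begin{align*}
G_{h,i+1}G_{h',i'+1}&=4^{-g-1}w^{1-n}u^{n-3}\,T_{2h-1+i}T_{2h'-1+i'}\\
&\preceq3\,\frac{(2h-1+i)!\,(2h'-2+i')!}{(\chi-2)!}\cdot\frac Gw .
\end{align*}
By symmetry it suffices to consider $h\le g/2$. Vandermonde's identity for rising factorials gives
\[
\sum_{i+i'=n-1}\binom{n-1}i\frac{(2h-1+i)!\,(2h'-2+i')!}{(\chi-2)!}=(\chi-1)\frac{(2h-1)!\,(2h'-2)!}{(2g-2)!}.
\]
The last fraction is at most $\binom{2g-2}{2h}^{-1}\le6\binom{2g}{2h}^{-1}\le6\binom gh^{-2}\le\frac6g\binom gh^{-1}$. Summing over the pairs $(a,b)$ in~\eqref{eq:rec}, we obtain
\[
Q\le K\frac{\rho_g}g\,\chi X\quad\text{in general},\qquad Q\le K\frac{\rho_g}g\,\chi\,[w^N]G\quad\text{if }k=1 .
\]
For $n\le L$ use the first bound and~\eqref{eq:ratios}. For $n>L$ use the second bound and $\chi\Sigma\le2M^-$. In both cases $Q\le K\rho_gM^*/g$.

\emph{The term $\cL V-V$.} By Lemma~\ref{lem:linear} with $F=\delta^{n-2}U_g$, this is the sum of the cuts applied to the coefficients of $\langle\delta^{n-2}(\delta^2U_{g-1}-4U_g)\rangle_{n+1}$. By Proposition~\ref{prop:onepart}, its absolute value is at most $Kg^{-2}\Sigma\le K\rho_gM^*/g$.

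\emph{The term $\cL E$.} All states that occur are positive, except in the cuts with $ab=0$. There are at most two of these for each value of $a+b$. By Lemma~\ref{lem:zeros},
\[
\cL\abs E\le\cL(eM)+K\Theta_{g-1}\frac\chi g\,[w^N]\,\pi\,J_{g-1,n+1},
\]
where $\pi=w$ if $k=1$, and $\pi=w+w^2$ otherwise. It suffices to show that $(\chi/g)[w^N]\pi J_{g-1,n+1}\le Kg^{-2}M^*$.

If $n>L$, then~\eqref{eq:J} bounds the left-hand side by $K\chi g^{-2}\Sigma$, as required. If $n\le L$, then $\chi\le8g$. For $g=2$ we have $[w^N]\pi G_{1,n+1}\le4Y\le4M$. For $g\ge3$ we use $w(1+w)^2\preceq T_2$ and Lemma~\ref{lem:product} to get
\[
\pi J_{g-1,n+1}\preceq K4^{-g}\langle T_2T_{\chi-2}\rangle_n\preceq Kg^{-2}G_{g,n}.\qedhere
\]
\end{proof}

\subsection{Summing the errors}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The lower bound and the case $g=1$ are in Lemma~\ref{lem:lower}. Fix $g_1\ge2$, and assume inductively that $\Theta_{g_1-1}$ is finite. Put $g_0=\lfloor g_1/2\rfloor$, $L=3g_1$ and $\bar\rho=\max_{g_0<g\le g_1}\rho_g/g$. Define
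\[
f_1(1)=0,\qquad f_1(n)=3\min(n,L)\quad(n\ge2),\qquad f_2(n)=\sum_{i=2}^{\min(n,L)}\frac2{i-1}.
\]
Let $K_1$ be the constant in Lemma~\ref{lem:step}. We claim that, for $g_0\le g\le g_1$,
\begin{equation}\label{eq:super}
e(g,n,m)\le\Psi:=K_1\bar\rho\,\bigl(f_1(n)+m\bigr)+\frac{e_{g_0}}{g_1-g_0}\Bigl(g_1-g+f_2(n)+\frac mL\Bigr).
\end{equation}
This is clear if $g=g_0$ or $n=1$. Since $\Psi$ is nondecreasing in $n$ and $m$, it follows by induction from Lemma~\ref{lem:step} once we show that $\cL(\Psi M)\le\Psi M-K_1\bar\rho M^*$.

If $M=0$, every term of $\cL M$ vanishes and there is nothing to prove. Otherwise, regard the terms of $\cL M/M$ as the probabilities of one step of a walk. A join lowers $n$ by one. A cut raises $n$ by one and lowers $g$ by one. The defect never increases.

Suppose that $n\le L$. A cut has probability at most $1/n$. So the expected decrease of $f_1$ is at least $1$, and that of $f_2$ is at least $\frac2n-\frac2{n^2}\ge\frac1n$. The latter compensates for the expected increase of $g_1-g$.

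Suppose that $n>L$. Then $f_1$ and $f_2$ do not change. The expected decrease of $m$ is at least $M^-/M$, and the expected increase of $g_1-g$ is at most $M^-/(LM)$. This proves~\eqref{eq:super}.

On positive states $m\le3g-3$, so~\eqref{eq:super} gives
\begin{equation}\label{eq:eg}
e_{g_1}\le K\max_{g_0<g\le g_1}\rho_g+K\,\frac{\log g_1}{g_1}\,e_{g_0}.
\end{equation}
In particular every $e_g$ is finite.

Next we show that $\Theta_g$ is bounded. For large $g_1$, the last term of~\eqref{eq:eg} is at most $\frac12\Theta_{g_1}$. So there is a constant $B\ge1$ such that
\[
\Theta_g\le B+B\max_{2\le h\le g}\rho_h\qquad(g\ge2).
\]
Let $A\ge1$, $\xi_j=\max(1,Aj^{-1/2})$ and $\vartheta_g=2B\,\xi_2\cdots\xi_g$. The sequence $\vartheta_g$ is nondecreasing and bounded. Since $\xi_j/\xi_{j'}\le(j'/j)^{1/2}$ for $j\le j'$, we have
\[
\frac{\vartheta_h\vartheta_{g-h}}{\vartheta_g}=\frac{2B}A\prod_{j=1}^h\frac{\xi_j}{\xi_{g-h+j}}\le\frac{2B}A\binom gh^{1/2}.
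\]
The sums $\sum_{h=1}^{g-1}\binom gh^{-1/2}$ are bounded. So we can choose $A$ such that, for all $g$,
\[
\sum_{h=1}^{g-1}\binom gh^{-1}\vartheta_h\vartheta_{g-h}\le\frac{\vartheta_g}{2B}.
\]
Induction then gives $\Theta_g\le B+\frac12\vartheta_g\le\vartheta_g$.

It follows that $\rho_g\le K/g$. One application of~\eqref{eq:eg} now gives $e_g\le K(\log g)/g$, and a second gives $e_g\le K/g$.

Finally, we replace $\Psi$ by
\[
\Psi'=\frac{K_2}{g_1^2}\,f_1(n)+\frac{e_{g_0}}{g_1-g_0}\bigl(g_1-g+f_2(n)\bigr).
\]
Choose the absolute constant $K_2$ so large that $K_2/g_1^2\ge K_1\bar\rho$, and that $\Psi'\ge e_g$ whenever $n\ge L$ and $g_0\le g\le g_1$. The same induction, which now needs only the case $n\le L$, gives $e(g,n,m)\le\Psi'$. Hence $e(g_1,n,m)\le Kn/g_1^2$.
\end{proof}

%----------------------------------------------------------------
\section{Generating functions for monotone Hurwitz numbers}\label{sec:gf}
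%----------------------------------------------------------------

We now return to $v=(1-4x)^{-1}$ and $r=v-1$. Define the linear forms
\[
t_k=\frac1{2k+1}\sum_{j\ge1}p_j\,[x^j]v^{k+1/2}\qquad(k\ge0).
\]
They are a basis for the space of forms $\sum_j\binom{2j}j\pi(j)p_j$ with $\pi$ a polynomial, and so they are algebraically independent. Give each $p_j$ degree one, and let $\cT$ be the ring of series whose homogeneous components are polynomials in the $t_k$.

We have $\Delta_it_k=\frac12u_ir_iv_i^k$. So for $F\in\cT$,
\[
\Delta_1\cdots\Delta_nF|_{\pp=0}=P_n[F]\prod_i\tfrac12u_ir_i,\qquad
P_n[F]=\sum_{\dd}\frac{\partial^nF}{\partial t_{d_1}\cdots\partial t_{d_n}}(0)\prod_iv_i^{d_i}.
\]
By Proposition~\ref{prop:P}, for $g\ge1$ we have $\Mon_g\in\cT$ and $P_n[\Mon_g]=P_{g,n}$.

Expanding $q_j=p_j(1-\gamma)^{-2j}$ in powers of $\gamma$ shows that $\gamma$ and all $\mu_k$ and $\Lambda_j$ lie in $\cT$. It also shows that $\gamma=t_0+\gamma F$, where $F\in\cT$ has no constant term. Thus $t_0$ divides $\gamma$, and
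\begin{equation}\label{eq:tzero}
\mu_0=1,\qquad\mu_k=1-(2k+1)t_k\quad(k\ge1)\qquad\text{when }t_0=0 .
\end{equation}

\subsection{The rational form}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The displayed form is Theorem~\ref{thm:GGN} written in terms of the $\zeta_k$. Set $t_0=t_1=0$. Then $\eta=0$ and $\zeta_k=t_{k+1}$, by~\eqref{eq:tzero}. Comparing coefficients gives, with $\kappa=0$,
\[
b_{g,\alpha}=C_g(\alpha_1+1,\dots,\alpha_\ell+1).
\]
This state has $n=\ell$ and $N=d+\ell$. When $\kappa=0$ we have $w=u^2$, $r=1+u^2$ and $\delta=u^2(1+u^2)\,\mathrm d/\mathrm du$. So~\eqref{eq:Uplus} gives
\[
V=[u^{2N+n}]\delta^{n-1}U_g=\beta_{g,\ell,d}.
\]
Part (ii) now follows from Theorem~\ref{thm:core}.

The same theorem and~\eqref{eq:VM} give $M\le C\le KM$. Here $M=\frac124^{-g}[u^{2N+n}]T_\chi$, where $T_\chi$ is a positive combination of the polynomials $u^{3\chi-2j}(1+u^2)^j$, $1\le j\le\chi$. Hence $M>0$ exactly when $\chi\le2N+n\le3\chi$. This is equivalent to $d+\ell\ge g-1$ and $d\le3g-3$, which proves (i).
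\end{proof}

\subsection{All ramification profiles}

In this subsection $\kappa=1$. Let $\widetilde C_g(\dd)$ be the coefficient of $\prod(v_i-1)^{d_i}$ in $P_n[\App_g]$.

\begin{lemma}\label{lem:approxpos}
On positive states of genus $g\ge1$ we have $\widetilde C=V$.
\end{lemma}

\begin{proof}
Set $t_0=0$, and put $\Phi(\sigma)=\sum_{k\ge1}\sigma^{2k+1}/(2k+1)$ and $\tau(\sigma)=\sum_{k\ge1}t_k\sigma^{2k+1}$. By~\eqref{eq:tzero}, equation~\eqref{eq:defs} becomes $\Phi(s)=\Phi(\sigma)+\tau(s)$.

Identify $u$ with $1/\sigma$. Then $\mathrm d\Phi=\mathrm d\sigma/r$, and $\partial_\Phi=r\,\mathrm d/\mathrm d\sigma=-\delta$. Lagrange's formula in the variable $\Phi$ gives
\[
\log\frac s\sigma=\sum_{n\ge1}\frac1{n!}\,\partial_\Phi^{\,n-1}\bigl(\tau(\sigma)^n\,\partial_\Phi\log\sigma\bigr),
\]
as a series in the $t_k$ whose coefficients are Laurent series in $\sigma$. Since $U_g=urR_g(v)$, the definition of $\App_g$ and integration by parts give
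\[
\App_g=\Res_{\sigma=0}U_g\log\frac s\sigma\,\mathrm d\Phi
=\sum_{n\ge1}\frac1{n!}\Res_{\sigma=0}\tau(\sigma)^n\,\delta^{n-1}U_g\,\frac{\mathrm d\sigma}\sigma .
\]

Let $f(v)=u^{n-2}\delta^{n-1}U_g$. We conclude that, when all $d_i\ge1$, the coefficient of $\prod v_i^{d_i}$ in $P_n[\App_g]$ is $[v^{N+n-1}]f$. This is also its coefficient in the divided difference $f[v_1,\dots,v_n]$. So $\partial^n/\partial v_1\cdots\partial v_n$ annihilates $P_n[\App_g]-f[v_1,\dots,v_n]$, and the two polynomials have the same coefficient of $\prod(v_i-1)^{d_i}$ when all $d_i\ge1$. Divided differences commute with translation, so this coefficient is $[w^{N+n-1}]f(w+1)=V$.
\end{proof}

\begin{lemma}\label{lem:approxzero}
On states of genus $g\ge1$ with first entry $0$ we have $\widetilde C=\cL\widetilde C$.
\end{lemma}

\begin{proof}
Let $\cS=\partial/\partial p_1-\sum_{j\ge1}(j+1)p_j\,\partial/\partial p_{j+1}$. We first show that $\cS\App_g=0$.

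For a power series $f$ in $x$ and $\pp$, put $\Omega f=[x^0]f-\sum_{j\ge1}p_j[x^j]f$. Then $\cS\Omega f=\Omega(\cS f-\partial f/\partial x)$. With $c=\mu_0^2$, we have
\[
\nu_k:=\mu_k\mu_0^{-2k-1}=\Omega\,(c-4x)^{-k-1/2},\qquad\text{so}\qquad
\cS\nu_k=-(k+\tfrac12)(\cS c+4)\,\nu_{k+1}.
\]
Since $\nu_0=1$ and $\nu_1$ is invertible, $\cS c=-4$. Hence $\cS\nu_k=0$ for all $k$. By~\eqref{eq:defs}, each $\Lambda_j$ is a function of the $\nu_k$, and so $\cS\App_g=0$.

Apply $\prod_{j\in S}\Delta_j$ to this equation and set $\pp=0$. Writing $\widetilde W_n=\Delta_1\cdots\Delta_n\App_g|_{\pp=0}$, we obtain
\[
[x^1]\widetilde W_n(x,x_S)=\sum_{j\in S}\theta_j\bigl(\widetilde W_{n-1}(x_S)/x_j\bigr).
\]
Equivalently,
\[
P_n[\App_g](1,v_S)=\sum_{j\in S}\Bigl(1+2v_j\frac{\partial}{\partial v_j}\Bigr)\bigl(v_jP_{n-1}[\App_g](v_S)\bigr).
\]
This is the recursion of Proposition~\ref{prop:P} at $v=1$, and its coefficients give $\widetilde C=\cL\widetilde C$.
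\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numbers}]
For $g=1$ we have $\App_1=\Mon_1$ by Theorem~\ref{thm:GGN}. Let $g\ge2$. Theorem~\ref{thm:core} and Lemma~\ref{lem:approxpos} give
\begin{equation}\label{eq:final}
|C-\widetilde C|\le K\,\frac{\min(n,g)}{g^2}\,C
\end{equation}
on positive states, with $C=\widetilde C$ when $n=1$. At a state with first entry $0$, both $C$ and $\widetilde C$ satisfy $f=\cL f$. This equation has nonnegative coefficients and involves only states of genus $g$ and length $n-1$. By induction on $n$, \eqref{eq:final} holds for all states, with the same constant. Both functions vanish at the state $(0)$.

Finally, let $\alpha\vdash d$ have $n$ parts. Taking the coefficient of $\prod x_i^{\alpha_i}$ in $W_{g,n}$ gives
\[
\frac{\abs{\Aut\alpha}\prod_i\alpha_i}{d!}\,\mon_g(\alpha)=\sum_{\dd}C_g(\dd)\prod_{i=1}^n[x^{\alpha_i}]\tfrac12ur^{d_i+1}.
\]
The same identity holds with $d!\,[p_\alpha]\App_g$ and $\widetilde C$ in place of $\mon_g(\alpha)$ and $C$. The series $u$ and $r$ have nonnegative coefficients in $x$, so the theorem follows from~\eqref{eq:final}.
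\end{proof}

\subsection{Sharpness}\label{sec:sharp}

On states of defect zero, \eqref{eq:rec} is the Dijkgraaf--Verlinde--Verlinde recursion for the Witten--Kontsevich numbers. For $\alpha\vdash3g-3$, equation~\eqref{eq:beta} gives
\[
\beta_{g,\ell,3g-3}=3^{\ell-1}\frac{(2g-3+\ell)!}{(2g-2)!}\,b_{g,(3g-3)} .
\]
So $b_{g,\alpha}/\beta_{g,\ell,3g-3}$ is the quotient of the normalized intersection numbers of~\cite{GYZ} with indices $(\alpha_i+1)$ and $(3g-2)$. It is recorded in~\cite[Section 1]{GYZ} that the normalized numbers with indices $(2^{3g-3})$ and $(3g-2)$ are respectively
\[
\frac1\pi\Bigl(1-\frac2{9g}+O(g^{-2})\Bigr)\qquad\text{and}\qquad\frac1\pi\Bigl(1-\frac{17}{36g}+O(g^{-2})\Bigr).
\]
Using also Zograf's two-point formula, as stated in~\cite[Section 2]{GYZ}, we obtain
\begin{equation}\label{eq:sharp}
\frac{b_{g,(3g-4,1)}}{\beta_{g,2,3g-3}}=1+\frac6{(6g-3)^2},\qquad
\frac{b_{g,(1^{3g-3})}}{\beta_{g,3g-3,3g-3}}=1+\frac1{4g}+O(g^{-2}).
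\end{equation}
Thus the order $\ell/g^2$ in Theorem~\ref{thm:main} is attained both at $\ell=2$ and at $\ell=3g-3$.

For Theorem~\ref{thm:numbers}, fix $g\ge2$ and set $p_j=0$ for $j\ge2$. Then $p_1=q_1(1-2q_1)^2$ and $\mu_1=1-6q_1$. The series $\mu_1$ has a unique dominant singularity, at $p_1=2/27$, where it vanishes like a square root. At that point $\mu_2\ne0$.

For $j\ge1$, the series $\Lambda_j$ is a polynomial of weighted degree at most $j$ in the quantities $\mu_k\mu_1^{-(2k+1)/3}$, $k\ge2$, taken with weights $k-1$. So the most singular terms of $\Mon_g$ and $\App_g$ are both multiples of $\mu_2^{3g-3}\mu_1^{5-5g}$. By~\eqref{eq:tzero} and the proof of Lemma~\ref{lem:approxpos}, their ratio is the second ratio in~\eqref{eq:sharp}. Singularity analysis then gives
\[
\lim_{d\to\infty}\frac{\mon_g(1^d)}{d!\,[p_1^d]\App_g}=1+\frac1{4g}+O(g^{-2}).
\]
So the uniform error $O(1/g)$ in Theorem~\ref{thm:numbers} is also best possible.

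\appendix
%----------------------------------------------------------------
\section{The rational form for genus two}\label{sec:values}
%----------------------------------------------------------------

From~\eqref{eq:defa} we find $128\,(a_{2,0},a_{2,1},a_{2,2},a_{2,3})=(0,9,98,105)$. We have
\[
\zeta_1=\frac{2\eta_1}{15},\qquad\zeta_2=\frac{4\eta_2+16\eta_1}{105},\qquad\zeta_3=\frac{8\eta_3+60\eta_2+142\eta_1}{945}.
\]
Rewriting the genus two formula of~\cite{GGN} in these series gives the following values.
\[
\begin{array}{c|cccccc}
\alpha&(1)&(2)&(3)&(1,1)&(2,1)&(1,1,1)\\\hline
128\,b_{2,\alpha}&107&203&105&2520&1015&12600\\
128\,\beta_{2,\ell,d}&107&203&105&2366&945&11340
\end{array}
\]
The approximation in Theorem~\ref{thm:numbers} is
\[
\App_2=\frac{9\Lambda_1-98\Lambda_2+105\Lambda_3}{128}.
\]
For example, it gives $6669$ for $\alpha=(2,2)$, and the exact value is $\mon_2(2,2)=6858$.

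\end{document}
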